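\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\vf}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\bp}{\bar{p}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\FP}{F_{\rm P}}
\newcommand{\FN}{F_{\rm NP}}

\begin{document}

\begin{center}
{\Large\bf Space-like noncommutative scalar field theory\\[4pt]
to all orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

{\leftskip=40pt \rightskip=40pt
It is proved that the effective action of space-like noncommutative
$\la\vf^4$ theory exists to all orders of perturbation theory, with
translation invariance intact, if (i) the mass counterterm is allowed
to depend on the noncommutative momentum $\bp$, or (ii) the propagator
is made to vanish like $\bp^2$, in which case local counterterms
suffice. For a term $a|\bp|^{-2s}$ in the kinetic operator, the
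threshold $s=1$ in (ii) is shown to be sharp.
\par}
\vskip 30pt

The severity of UV/IR mixing \cite{MVS} on four-dimensional Moyal
space is governed by the rank of the noncommutativity matrix $\Theta$.
Perturbative unitarity selects a space-like $\Theta$ \cite{Gomis},
which has rank two. The nonplanar self-energy of $\la\vf^4$ theory
then behaves like $1/\bp^2$, where $\bp$ has only two components, and
so it is not locally integrable. Gayral, Gracia-Bond\'{\i}a and Ruiz
Ruiz \cite{GGR} showed that, as a result, the one-loop effective
action has a divergence which no local counterterm removes. They
mentioned a nonlocal subtraction in the 2-point function as a possible
remedy, but did not go beyond one loop.

The closest result to all orders is due to Grosse and Vignes-Tourneret
\cite{GVT}. They renormalized the rank-two model by adding both a
nonlocal counterterm and the harmonic potential of \cite{GW}, which
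breaks translation invariance. Gurau, Magnen, Rivasseau and Tanasa
\cite{GMRT} kept translation invariance by adding a term $a/p^2$ to
the kinetic operator. Their model has rank four, where the singularity
sits at a point, is integrable, and does not cause the problem of
\cite{GGR}. For the unmodified action, Chepelev and Roiban \cite{CR}
classified the divergent graphs, and Griguolo and Pietroni \cite{GP}
gave a flow equation argument for UV finiteness in the presence of an
IR cutoff. Both works handle the IR divergences by resummation.
Subtractions that retain the nonplanar phases were studied at one and
two loops in \cite{BGHSW}.

In this paper we renormalize the space-like theory to all orders
without breaking translation invariance. We show that the remedy
mentioned in \cite{GGR} succeeds for the original classical action,
that the rank-two analogue of the model of \cite{GMRT} needs no
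nonlocal counterterm at all, and that a weaker power of $1/|\bp|$ in
that model is not enough. We first state these results, then prove
them, and end by comparing them with the one-loop formulae.

We work in euclidean space and take the mass $m>0$ as the unit. As in
\cite{GGR}, momenta are split as $p=(\tp,\bp)$ into two commutative
and two noncommutative components. For $\theta>0$ put
\[
 \om(p)=p^2+1,\qquad p\wedge k=\tfrac12\,\theta\det(\bp,\bar k).
\]
Let $\chi$ be a smooth nonincreasing function, equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$. An even propagator $C(p)$ is
regularized as $c=\chi(\om/\La_0^2)\,C$, with $\La_0\ge3$. The
interaction is
\begin{equation}
\begin{split}
 V={}&\int d^4x\,\Big[\,g\,\vf\star\vf\star\vf\star\vf
  +\tfrac12\tilde z\,(\tilde\del\vf)^2+\tfrac12\bar z\,(\bar\del\vf)^2
  +\tfrac12\mu\,\vf^2\Big]\\
  &+\frac12\int\frac{d^4p}{(2\pi)^4}\,N(\bp)\,\hat\vf(p)\,\hat\vf(-p).
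\end{split}
\label{V}
\end{equation}
Here $g=\la/4!+O(\la^2)$ and $\tilde z,\bar z,\mu,N=O(\la)$ are formal
power series with $\La_0$-dependent coefficients. We call the terms in
the first line local. There are two wave function constants because
the rotation group is broken to $SO(2)\times SO(2)$. The last term is
local in $\tilde x$ but not in $\bar x$, like the divergence found in
\cite{GGR}.

Throughout, $K$ stands for constants that do not depend on momenta or
cutoffs. They may depend on $\theta$, on $C$, on the order in $\la$
and on the integers labelling an estimate. We assume that
\begin{equation}
 0\le C\le\frac K\om,\qquad
 \int d^4p\;\Big|\,C-\frac1\om\Big|\,\om^\gamma<\infty
 \quad\text{for some }\gamma\in(0,\tfrac12).
\label{hyp}
\end{equation}
This holds for the usual propagator $1/\om$ and for
\[
 C_s(p)=\frac1{p^2+1+a\,|\bp|^{-2s}},\qquad a,s>0.
\]
Indeed, $|C_s-1/\om|\le a^t\om^{-1-t}|\bp|^{-2st}$ for all
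$t\in(0,1]$. It is enough to take $t=1$ for $|\bp|\ge1$, $t=1/(1+s)$
for $|\bp|\le1$, and $\gamma$ small.

For $p=(p_1,\dots,p_n)$ with vanishing sum, let $P_I=\sum_{i\in I}p_i$
and
\[
 H(p)=1+|p|+\sum_{I:\,\bar P_I\ne0}|\bar P_I|^{-1}.
\]
We call $p$ non-exceptional if $\bar P_I\neq0$ for every nonempty
proper subset $I$. Denote by $G_n$ the connected Green functions, by
$\Gamma_n$ ($n\ge4$) the 1PI functions and by $\Sigma$ the
self-energy. Our results are the following.

\begin{itemize}\itshape
\item[\rm(i)] Let $C$ satisfy \eqref{hyp}, for instance $C=1/\om$.
Then $g,\tilde z,\bar z,\mu,N$ can be chosen so that, at every order
in $\la$, the functions $G_n$, $\Gamma_n$ and $\Sigma$ converge at
non-exceptional momenta as $\La_0\to\infty$, and satisfy uniformly in
$\La_0$
\begin{equation}
 |G_n|,\ \ |\Gamma_n|,\ \ |\Sigma|/\sigma\ \le\ K\,(1+\log H)^K,
\label{main}
\end{equation}
with $\sigma=\om$.

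\item[\rm(ii)] If moreover $C\le K\bp^2$, for instance if $C=C_s$ with
$s\ge1$, the same holds with $N=0$ and $\sigma=\om+1/\bp^2$.

\item[\rm(iii)] Let $C=C_s$ with $0<s<1$ and $N=0$. Let $\mu$ be
arbitrary, and let the coefficients of $g,\tilde z,\bar z$ grow at
most like powers of $\log\La_0$. If $l>(1+s)/(1-s)$, then at some
order not exceeding $l$ the function $G_2$ is unbounded in
$L^1_{\rm loc}$ as $\La_0\to\infty$.
\end{itemize}

The right-hand side of \eqref{main} is integrable against every
rapidly decreasing function. By dominated convergence, the $G_n$ in
(i) and (ii) converge in $L^1_{\rm loc}$ and as tempered
distributions. In case (i), {\it the effective action exists at every
order for every Schwartz function $\vf$}. In case (ii) it exists for
every Schwartz function of finite classical action, since then
$\hat\vf(\tp,0)=0$ and $|\hat\vf|^2/\bp^2$ is bounded and rapidly
decreasing.

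The proof of (i) and (ii) has two steps. First we renormalize the
theory for one convenient propagator $C_*$. Secondly we pass from
$C_*$ to $C$, which involves only absolutely convergent integrals. We
write $X\lesssim Y$ when $|X|\le K(\log\La_0)^K\,Y$ at each order in
$\la$. Such logarithms can be afforded because the convergence
estimates will gain a power of $\La_0$.

\medskip
Let us begin with the first step. For $1\le\La\le\La_0$ define
\[
 C_*=\frac{1-\chi(\om\bp^2)}{\om},\qquad
 c_*^\La=C_*\,\big[\chi(\om/\La_0^2)-\chi(\om/\La^2)\big].
\]
Note that $C_*\le\min(1/\om,\,2\bp^2)$, and that the lower cutoff
disappears at $\La=1$ because $\om\ge1$. We have
$\La\del_\La c_*^\La=A+B$, with
\[
 A=2\La^{-2}\chi'(\om/\La^2),\qquad B=-\chi(\om\bp^2)\,A.
\]
Both are supported in $\La^2/2\le\om\le\La^2$, and
\begin{equation}
\begin{gathered}
 |\del_p^{\,j}A|\le K\La^{-2-j},\qquad
 |\del_{\tp}^{\,j}B|\le K\La^{-2-j},\\
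 B=0\ \text{ for }\La^2\bp^2\ge2,\qquad
 A+B=0\ \text{ for }\La^2\bp^2\le\tfrac12.
\end{gathered}
\label{AB}
\end{equation}
Let $L_n$ be the connected amputated functions for the propagator
$c_*^\La$, normalized to equal the bare vertices at $\La=\La_0$. They
obey Polchinski's equation \cite{Pol,KKS}
\begin{equation}
\begin{split}
 \La\del_\La L_n(p)={}&\frac12\int\frac{d^4k}{(2\pi)^4}\,(A+B)(k)\,
   L_{n+2}(p,k,-k)\\
 &-\frac12\sum_{|I|\ {\rm odd}}L_{|I|+1}(p_I,k)\,(A+B)(k)\,
   L_{|I^c|+1}(p_{I^c},-k)\Big|_{k=-P_I}.
\end{split}
\label{flow}
\end{equation}
This is the Leibniz rule applied to the lines of absolutely convergent
Feynman integrals, so it holds pointwise for any locally bounded Borel
vertices. The $L_n$ are $O(\la)$, and at order $\la^l$ they vanish for
$n>2l+2$. Hence \eqref{flow} is solved by induction, upwards in $l$
and, for given $l$, downwards in $n$.

Taking absolute values in \eqref{flow} would lose the Moyal phases. We
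keep them by recording how the legs are distributed among the faces of
a ribbon graph \cite{Filk,CR}, as is done in the matrix base in
\cite{GW}. A {\it word} $w=i_1\cdots i_h$ is a sequence of distinct
legs. Its phase $E_w=\exp(-i\sum_{b<b'}p_{i_b}\wedge p_{i_{b'}})$
satisfies
\begin{equation}
 E_{uv}=E_uE_v\,{\rm e}^{-iP_u\wedge P_v}
       =E_{vu}\,{\rm e}^{-2iP_u\wedge P_{uv}}.
\label{E}
\end{equation}
A {\it pattern} $\pi$ is a partition of the legs into words. We shall
write
\begin{equation}
 L_n=\sum_\pi E_\pi F_\pi,\qquad E_\pi=\prod_{w\in\pi}E_w,\qquad
 q_\pi=\max_{w\in\pi}|\bar P_w|.
\label{dec}
\end{equation}
To define the kernels $F_\pi$, insert \eqref{dec} on the right of
\eqref{flow}. Call $k$ and $k'$ the contracted legs, which carry
momenta $k$ and $-k$. Assign each term to a new pattern by the rules
\begin{equation}
\begin{array}{l|c|c|c}
 &\text{old words}&\text{new words for }A&\text{new words for }B\\ \hline
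 \text{same word}&v_1\,k\,u\,k'\,v_2&u,\ \ v_1v_2&v_1uv_2\\
 \text{different words}&u_1\,k\,u_2,\ \ v_1\,k'\,v_2&uv&u,\ \ v
\end{array}
\label{rules}
\end{equation}
In the first row $k$ and $k'$ are interchanged if $k'$ comes first. In
the second row, which includes all tree terms, $u=u_2u_1$ and
$v=v_2v_1$. Other words are unchanged and empty words are dropped.

Let $\Phi$ be the old phase divided by the new one. In the first row,
\eqref{E} gives
\begin{equation}
 \Phi_A={\rm e}^{-2ik\wedge P_u}\,
        {\rm e}^{-i(P_{v_1}-P_{v_2})\wedge P_u},\qquad
 \Phi_B={\rm e}^{-2ik\wedge P_u}.
\label{Phi1}
\end{equation}
In the second row the old words have momenta $Q_1=P_u+k$ and
$Q_2=P_v-k$. Rotate them to $uk$ and $k'v$ by means of \eqref{E}, and
use $P_u\wedge k=P_u\wedge Q_1$, $k\wedge P_v=P_v\wedge Q_2$ and
$P_u\wedge P_v=P_u\wedge(Q_1+Q_2)$. For both $A$ and $B$ this yields
\begin{equation}
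 \Phi={\rm e}^{\,i\ell_1\wedge Q_1+i\ell_2\wedge Q_2},
\label{Phi2}
\end{equation}
with $\ell_1,\ell_2$ linear in the momenta.

Let $E_\pi R_\pi$ be the sum of the terms assigned to $\pi$. We define
$F_\pi$ by $\La\del_\La F_\pi=R_\pi$, so that \eqref{dec} solves
\eqref{flow}. The rules commute with relabelling of the legs and with
$SO(2)\times SO(2)$, and so will the boundary conditions. Thus for
$n=2$ there are only two kernels, $\FP$ for one word and $\FN$ for two
words. They depend on $\tp^2$ and $\bp^2$, and $L_2=2\FP+\FN$. Both
contain graphs of every genus. At $\La=\La_0$ we set
\begin{equation}
\begin{gathered}
 2\FP=\mu_*+\tilde z\,\tp^2+\bar z\,\bp^2,\qquad \FN=0,\\
 F_\pi=g_\pi\,{\bf 1}[q_\pi=0]\quad(n=4),\qquad F_\pi=0\quad(n\ge6),
\end{gathered}
\label{bare}
\end{equation}
where ${\bf 1}$ is an indicator function, not a Dirac delta. The
constants are fixed by requiring, at $\La=1$ and $p=0$,
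\begin{equation}
 \FP=\del_p^2\FP=0,\qquad
 F_\pi=\begin{cases}\la/4!&\text{for one word,}\\
                    0&\text{otherwise}\end{cases}\quad(n=4).
\label{ren}
\end{equation}
They are real, since the reflection of a noncommutative axis acts on
the kernels as complex conjugation. For the 24 patterns with one word,
$q_\pi$ vanishes identically and $g_\pi$ has a common value $g$. These
terms add up to the quartic vertex in \eqref{V}. The remaining $g_\pi$
multiply auxiliary vertices supported on null sets. We shall see that
their only effect is to shift $\mu_*$.

We now come to the estimates. Let $T_\pi$ be the space of variations
of $p$ that leave $\bar P_w$ fixed for every $w\in\pi$. The symbol
$\nabla$ will denote derivatives along $T_\pi$ {\it only}. Thus it is
$\del_p$ on $\FP$ and $\del_{\tp}$ on $\FN$. We say that a function
$f$ attached to $\pi$ has {\it degree} $d$ if it is smooth along
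$T_\pi$ and
\begin{equation}
 \nabla^jf\lesssim\La^{d-j}\,(1+\La q_\pi)^{-r}
 \qquad\text{for all }j,r\ge0,
\label{deg}
\end{equation}
uniformly in $p$. A phase ${\rm e}^{i\ell\wedge P_w}$, with $\ell$
linear and $w\in\pi$, does not change the degree, because its $j$-th
derivative is at most $Kq_\pi^j\le K\La^{-j}(1+\La q_\pi)^j$. We claim
that
\begin{equation}
\begin{gathered}
 F_\pi\ \text{ has degree }4-n\quad(n\ge4),\\
 \nabla^2\FP,\ \ \nabla^2\FN,\ \ \bp^2\FN\ \text{ have degree }0,
 \qquad \FP(0)\lesssim\La^2.
\end{gathered}
\label{bounds}
\end{equation}

Assume this for the kernels that come earlier in the induction. The
main point is that {\it $R_\pi$ then has degree $4-n$ for every
pattern, including those with $n=2$}. Since $\FP$ is even, Taylor's
formula shows that it has degree 2 in the region $|k|\le\La$, the only
one in which it enters. Leave aside for the moment the tree terms
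containing $\FN$. The powers of $\La$ are then right: $(2-n)-2+4=4-n$
in a loop term, and $(3-|I|)-2+(3-|I^c|)=4-n$ in a tree term. We must
check that each $\nabla$ gains a factor $1/\La$, and that decay in the
old quantity $q'$ gives decay in the new one $q=q_\pi$. In a tree term
$q'$ means the larger of the two old values. There are four cases.

{\it Same word, $A$.} A variation of $p$ in $T_\pi$ at fixed $k$ is an
allowed direction for the old kernel, and so is a variation of $k$ at
fixed $p$. The first does not act on ${\rm e}^{-2ik\wedge P_u}$,
because $u$ is a word of $\pi$ or is empty. The second lets us
integrate by parts $r$ times in $\bar k$, which gains
$(\La|\bar P_u|)^{-r}$. Since $q'$ does not depend on $k$ and
$q\le q'+|\bar P_u|$, the integral obeys \eqref{deg}. The remaining
factor of $\Phi_A$ in \eqref{Phi1} does not change the degree.

{\it Same word, $B$.} Here $q=q'$. We differentiate at fixed $k$. A
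derivative acting on $\Phi_B$ costs $K|\bar k|$, which is at most
$K/\La$ by \eqref{AB}.

{\it Different words, $A$.} While varying $p$ in $T_\pi$, shift $k$ so
that $\bar Q_1$ stays fixed. In a loop term this is a change of
integration variable, and in a tree term it is forced by $k=-P_I$.
Then $\bar Q_2=\bar P_{uv}-\bar Q_1$ is fixed too. So the old kernels
are differentiated in allowed directions, derivatives of \eqref{Phi2}
cost powers of $q'$, and derivatives of $A$ gain powers of $1/\La$.
Finally, $q\le2q'$.

{\it Different words, $B$.} Now $\bar P_u$ and $\bar P_v$ are fixed
along $T_\pi$. We keep $\bar k$ fixed as well. In a tree term this is
automatic, since $I$ is a union of new words. Again $\bar Q_1$ and
$\bar Q_2$ are fixed, and only $\del_{\tilde k}$ acts on $B$. By
\eqref{AB}, $\La q\le\La q'+\sqrt2$.

It remains to treat a tree term with a factor $\FN$. There $u$ or $v$
is empty, so \eqref{rules} assigns the $A$ and $B$ parts to {\it the
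same} pattern, and they recombine into $A+B$. On the support of $A+B$
we have $1/\bar k^2\le2\La^2$, so $\FN$ has degree 2 there. Moreover
$\pm k$ is the momentum of a one-letter word of $\pi$. Hence $\bar k$,
$\bar Q_1$ and $\bar Q_2$ are fixed along $T_\pi$, and $q\le2q'$. The
previous argument applies, and the assertion on $R_\pi$ is proved.

To close the induction we integrate $R_\pi$ from $\La_0$ down to
$\La$. For $d\le0$,
\[
 \int_\La^{\La_0}\frac{dt}t\;t^{d-j}(1+tq)^{-r}
 \le\La^{d-j}(1+\La q)^{-r}\log\La_0.
\]
This proves \eqref{bounds} for $n\ge6$ and for $\nabla^2\FN$. It also
does so for $\bp^2\FN$, since there $q=|\bp|$ and multiplication by
$q^2$ lowers the degree by two. For $n=4$ and for $\nabla^2\FP$, the
same integral at $\La=1$, $p=0$, together with \eqref{ren}, determines
$g_\pi,\tilde z,\bar z$ and shows that they are $\lesssim1$. The
boundary values therefore have degree 0, and so do these kernels.
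Lastly, $\mu_*$ is determined by
$\FP(0)=\int_1^\La R_{\rm P}(0)\,dt/t\lesssim\La^2$. This proves
\eqref{bounds}.

Next we compare two cutoffs $\La_0\le\La_0'\le2\La_0$, in the spirit
of \cite{KKS}. Let $\delta f$ be the difference between the
corresponding values of $f$, at the same $\La\le\La_0$. Put
\[
 h_\pi(\La)=\La+|p|+\sum_J|\bar P_J|^{-1},
\]
where $J$ runs over the unions of words of $\pi$ with $\bar P_J\ne0$.
We claim that {\it the differences obey the bounds \eqref{bounds} with
an extra factor $h_\pi(\La)/\La_0$}. For $\FN$ this is claimed, and
needed, only at $\bp\ne0$.

We use the same induction. Each term of $\delta R_\pi$ contains
exactly one difference of kernels, so the estimates above can be
repeated with one extra factor $h'/\La_0$, where $h'$ is the old
weight. Recall that $|k|\le\La$. A union of old words containing both
contracted legs, or neither, has the momentum of a union of new words.
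In a tree term, a union containing the contracted leg has minus the
momentum of its complement in the same factor. Hence $h'\le Kh_\pi$,
except in a loop term joining different words. There $h'$ has in
addition terms $|\bar k-\bar b|^{-1}$, with $b$ independent of $k$.
Their mean over $|k|\le\La$ is at most $K/\La\le Kh_\pi$. Thus
$\delta R_\pi$ has degree $4-n$ with the extra factor.

Let $f$ be one of the functions of degree $\le0$ in \eqref{bounds}, or
a derivative $\nabla^j$ of one, and let $-e$ be its degree. If $e\ge1$
or $q\ne0$, its boundary value vanishes. Then
\[
 \delta f\lesssim\int_\La^{2\La_0}\frac{dt}t\;t^{-e}\,(1+tq)^{-r-1}\,
   \frac{h_\pi(t)}{\La_0}.
\]
The range $\La_0\le t\le\La_0'$, in which only one of the two flows
runs, is covered because $h_\pi(t)\ge\La_0$ there. For $e\ge1$ use
$h_\pi(t)\le(t/\La)\,h_\pi(\La)$. For $q\ne0$ use
$h_\pi(t)\le(1+tq)\,h_\pi(\La)$, which holds because
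$1/q\le h_\pi(\La)$. Either inequality gives the claim.

There remains the case $e=0$, $q=0$, where $f$ is a 4-point kernel or
$\nabla^2\FP$. Then $p\in T_\pi$ and $h_\pi=M:=\La+|p|$. If
$M\ge\La_0$, the claim follows from \eqref{bounds}. Otherwise follow
$\delta f$, as a function of scale and momentum, along the segments
\[
 (1,0)\to(M,0)\to(M,p)\to(\La,p).
\]
It vanishes at the starting point by \eqref{ren}. The first and third
segments contribute $\lesssim M/\La_0$, by the bound on
$\delta R_\pi$. So does the second, since on it
$\nabla\delta f\lesssim1/\La_0$ by the case $e=1$. Finally
$\delta\FP(0)=\int_1^\La\delta R_{\rm P}(0)\,dt/t\lesssim\La^3/\La_0$.
This completes the first step.

\medskip
For the second step we set $\La=1$ and write $c_*=c_*^1$ and $L=L_2$.
Call a $\La_0$-dependent function of the momenta {\it tame} if
\begin{equation}
 f\lesssim1,\qquad \delta f\lesssim(H/\La_0)^\gamma.
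\label{tame}
\end{equation}
Summing the second bound over successive doublings of the cutoff shows
that a tame function converges, with an error
$\lesssim(H/\La_0)^\gamma$. Using the first bound up to $\La_0=3H$ and
this sum beyond it, we get
\begin{equation}
 |f|\le K(1+\log H)^K\quad\text{uniformly in }\La_0.
\label{unif}
\end{equation}
Sums and products of tame functions are tame, and so is the inverse of
a tame series $1+O(\la)$. Bounded functions independent of $\La_0$ are
tame, as is $\chi(\om/\La_0^2)$.

Since all vertices are even, the momentum of a line in a graph either
depends on the loop momenta or equals $\pm P_I$ with $|I|$ odd. For
non-exceptional external momenta its barred part therefore vanishes
only on a null set, and we may set all functions of a line momentum
equal to zero at $\bp=0$. As $h_\pi(1)\le H$ and
$\min(1,x)\le x^\gamma$, the first step and Taylor's formula show that
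\begin{equation}
 L_n\ \ (n\ge4),\qquad \frac{\FP}\om,\qquad \bp^2\FN,\qquad
 \frac{\FN(\tp,\bp)-\FN(0,\bp)}\om
\label{list}
\end{equation}
are tame. We choose
\begin{equation}
 N(\bp)=-\FN(0,\bp)\ \text{ in case (i)},\qquad
 N=0\ \text{ in case (ii)}.
\label{N}
\end{equation}
At finite cutoff $N$ is bounded, because $R_{\rm NP}$ has degree 2 and
so $\FN\lesssim\La_0^2$. In both cases $C\sigma$ is bounded, and
$(L+N)/\sigma$, $c_*L$ and $c_*N$ are tame. On the support of $C_*$,
where $1/\bp^2\le2\om$, the function $L/\om$ is tame as well. Hence,
if
\[
 U=L+N-c_*NL,\qquad X=1-c_*L+cU,
\]
then $U/\sigma$, $X$ and $1/X$ are tame.

Consider the theory with propagator $c$, the vertices \eqref{bare} and
the term $N$. Summing the insertions of $N$ replaces $c$ with
$c'=c/(1+cN)$. Write $c'=c_*+(c'-c_*)$ on every line and sum the
subgraphs connected by $c_*$. The result is an expansion with vertices
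$L_n$ and lines $c'-c_*$. Since $1+(c'-c_*)L=X/(1+cN)$, summing the
insertions of $L$ turns each external line into $c/X$ and each
internal line into
\[
 \Delta=\frac{c-c_*-c\,c_*N}{X}.
\]
Let $W_n$ be the sum of the connected amputated graphs with lines
$\Delta$ and vertices $L_j$, $j\ge4$, with the sign for which a single
vertex gives $L_n$. It has finitely many terms at each order. We
obtain
\begin{equation}
 G_2=\frac{c\,(1-c_*L)}X-\frac{c^2}{X^2}\,W_2,\qquad
 G_n=-W_n\prod_{i=1}^n\frac{c(p_i)}{X(p_i)}\quad(n\ge4).
\label{G}
\end{equation}

Let us show that $W_n$ is tame. The line $\Delta$ is a tame function
times
\[
 \rho=|C-C_*|+\frac{C_*}{\om\bp^2}.
\]
Both $1/\om-C_*$ and $C_*/(\om\bp^2)$ are at most a constant times
$1/[\om(1+\om\bp^2)]$, which is $1/\om-C_s$ for $a=s=1$. So
\eqref{hyp} gives $\rho\le K/\om$ and $\int\rho\,\om^\gamma<\infty$.
By the Cauchy--Schwarz inequality, uniformly in $\bar b$,
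\[
 \bigg(\int_{|\bar k-\bar b|\le1}
   \frac{\rho\;d^4k}{|\bar k-\bar b|^{\gamma}}\bigg)^{\!2}
 \le K\int\rho\,\om^\gamma\,d^4k\,
   \int_{|\bar k-\bar b|\le1}
   \frac{d^4k}{\om^{1+\gamma}\,|\bar k-\bar b|^{2\gamma}}\le K.
\]
Since $H(p,k,-k)\le K\big[H(p)+|k|+\sum_I|\bar k+\bar P_I|^{-1}\big]$,
it follows that $\int d^4k\,\Delta(k)f(p,k,-k)$ is tame whenever $f$
is. A tree graph is tame, because the partial sums of momenta at each
of its vertices are partial sums of its external momenta. Every graph
is obtained from a tree by closing loops one at a time. Hence $W_n$ is
tame.

Now write $G_2=c-c^2Y$, with $Y=U/X+W_2/X^2$. Then $Y/\sigma$ and $cY$
are tame, and since $\Sigma=Y/(1-cY)$, so is $\Sigma/\sigma$. For
$n\ge4$, amputating $G_n$ with full propagators gives
$-W_n/\prod_i[X(1-cY)](p_i)$, which is tame. The function $\Gamma_n$
is a finite sum of trees made of these functions and of $G_2$. Thus
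$G_n$, $\Gamma_n$ and $\Sigma/\sigma$ converge, and \eqref{unif} gives
\eqref{main}.

We still have to remove the auxiliary vertices in \eqref{bare}. Fix
$\La_0$ and non-exceptional external momenta. A vertex with a
one-letter word requires the barred momentum of a line to vanish, so
it contributes nothing. The only other possibility is two words of two
letters. There are twelve such patterns, with a common coefficient
$g'$. Pull the two words apart and join them by an extra edge, whose
barred momentum must vanish. If this edge lies on a cycle, its
momentum depends on the loop momenta and the integral is zero. If not,
its momentum is some $P_I$, and the graph survives only if one side of
the edge has no external legs. In that case the indicator and the
phases of both words equal one. The sum of all the graphs that can
stand on the side without external legs is $\int G_2\,d^4k/(2\pi)^4$.
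Summing over the maximal subgraphs of this kind, we find that the
auxiliary vertices have exactly the effect of replacing $\mu_*$ with
\[
 \mu=\mu_*+2g'\int\frac{d^4k}{(2\pi)^4}\,G_2(k).
\]
The functions we have constructed are therefore those of the
interaction \eqref{V}, and (i) and (ii) are proved. That divergences
of this type should be absorbed in the mass was noticed in
\cite[Section~4.1]{CR}.

\medskip
We turn to (iii), for which we need $\FN$ at first order. Of the 24
words in the bare vertex, eight have exactly one letter between the
contracted legs. Rule \eqref{rules} then gives, at $\La=1$,
\begin{equation}
 \FN(p)=\frac\la6\int\frac{d^4k}{(2\pi)^4}\;
 \frac{\chi\big(\om(k)/\La_0^2\big)}{\om(k)}\,\cos(2k\wedge p)+O(\la^2).
\label{oneloop}
\end{equation}
Run the flow with the given $g,\tilde z,\bar z$, with no auxiliary
vertices, and with $\mu_*$ fixed by $\FP(0)=0$ at $\La=1$. The bounds
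\eqref{bounds} still hold, since the other conditions in \eqref{ren}
were used there only to get $g_\pi,\tilde z,\bar z\lesssim1$. Formula
\eqref{G} holds with the constant $N=\mu-\mu_*$. Put
$\kappa=\La_0^{2-2s}$. From $L\lesssim\om+\min(1/\bp^2,\La_0^2)$ we
get $cL\lesssim\kappa$, while $c_*L\lesssim1$.

Denote the coefficient of $\la^j$ by a superscript $(j)$, and suppose
that $G_2^{(j)}$ is bounded in $L^1_{\rm loc}$ for all $j\le l$. We
first show that $N^{(j)}\lesssim\kappa^j$ for $j\le l$. If this holds
for $i<j$, then for these $i$
\[
 X^{(i)}\lesssim\kappa^i,\qquad
 \Delta^{(i)}\lesssim\kappa^i\,\chi(\om/\La_0^2)\,
    \big(|C-C_*|+\om^{-2}\big).
\]
The function multiplying $\kappa^i$ on the right is bounded and has
integral $\lesssim1$. Each vertex of $W_2$ carries at least one power
of $\la$, so $W_2^{(i)}\lesssim\kappa^{i-1}$ for $i\le j$. By
\eqref{G}, $G_2^{(j)}+c^2N^{(j)}\lesssim\kappa^j$. Integration over a
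fixed ball gives $N^{(j)}\lesssim\kappa^j$.

Now restrict $p$ to the set $\Omega$ on which $|\tp|\le1$ and
$\frac12\le\theta\La_0|\bp|\le1$. For large $\La_0$ we have there
$c_*=0$ and $X=1+c\,(L+N)$, with $c$ comparable to $\La_0^{-2s}$. The
cosine in \eqref{oneloop} exceeds $\frac12$ and $\FP\lesssim1$, so
$X^{(1)}$ is comparable to $\kappa$. For $2\le j\le l$ we have
$X^{(j)}\lesssim\kappa+\La_0^{-2s}\kappa^j$, which is $o(\kappa^j)$.
Hence $G_2^{(l)}=c\,\big[(-X^{(1)})^l+o(\kappa^l)\big]$ on $\Omega$.
The volume of $\Omega$ is a constant times $\La_0^{-2}$, and so
\[
 \int_\Omega d^4p\;|G_2^{(l)}|\ \ge\ K^{-1}\La_0^{\,2l(1-s)-2(1+s)}.
\]
This diverges for $l>(1+s)/(1-s)$, which contradicts our supposition
and proves (iii).

\medskip
Let us see how these results fit with those of \cite{GGR}. As
$\La_0\to\infty$, the first-order term in \eqref{oneloop} tends to
\[
 \frac{\la}{24\pi^2}\,\frac{K_1(\theta|\bp|)}{\theta|\bp|},
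\]
with $K_1$ the modified Bessel function. This is the non-integrable
function of that paper. In configuration space the counterterm
\eqref{N} has at first order the kernel
\[
 -\frac{\la}{96\pi^3\theta^2}\;\delta^{(2)}(\tilde x_1-\tilde x_2)\,
 \bigg[\log\frac{\La_0^2}{1+(\bar x_1-\bar x_2)^2/\theta^2}
   +{\rm const}\bigg]
\]
for $|\bar x_1-\bar x_2|\ll\theta\La_0$. It cancels the nonlocal pole
found there, with $\log\La_0^2$ in place of $1/\epsilon$. Statement
(i) says that no other type of nonlocal counterterm is ever required.
Likewise, the critical order $(1+s)/(1-s)$ in (iii) tends to one as
$s\to0$, in agreement with \cite{GGR}, and to infinity as $s\to1$.

We close with some remarks on the scope of the results.
\begin{itemize}
\item
The constants $g,\tilde z,\bar z$ were fixed in the first step, so
they are the same for all propagators satisfying \eqref{hyp}. Only
$\mu$ depends on $C$, and no smoothness of $C$ is needed.
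\item
Option (i) keeps the classical action, at the price of a whole
function $N(\bp)$ to be fixed by a subtraction condition. Option (ii),
with $C=C_s$, has finitely many parameters, and $a$ needs no
counterterm.
\item
For $C=1/\om$ and $C=C_s$ the action is local and of second order in
time, and the free propagator is reflection positive. Our cutoff
involves the energy, however, and we have not proved reflection
positivity of the interacting functions. Nor is anything claimed about
the convergence of the series in $\la$.
\item
The $U(1)$ gauge theory, also considered in \cite{GGR}, is not
covered. There both the cutoff and the propagator $C_*$ break gauge
invariance, and the Slavnov--Taylor identities would have to be
restored.
\end{itemize}

\end{document}
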